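\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\title[Pseudo-Siggers operations without cores]{Pseudo-Siggers operations without cores, and an analogue for linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Nb}{Nb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We prove that an $\omega$-categorical structure primitively positively interprets all finite structures with parameters if and only if some stabilizer of its polymorphism clone has a homomorphism to the projections, and if and only if some stabilizer lacks a pseudo-Siggers operation. This removes the assumption of being a model-complete core from the theorem of Barto and Pinsker.

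We then prove the corresponding theorem for linear equations, which is new even for cores. For every prime $p$, some stabilizer has a homomorphism to the affine operations of a nonzero $\F_p$-vector space if and only if some stabilizer has a continuous homomorphism to those of a finite one. This happens precisely when one explicit system of identities, depending only on $p$, fails in some stabilizer.

Both results come from a lemma on finite covers by invariant sets, valid in every function clone.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Constraint Satisfaction Problem (CSP) of a relational structure $\A$ asks which primitive positive (pp-) sentences are true in $\A$. A basic way of comparing two such problems is to pp-interpret one structure in the other. Two targets are of particular importance: the triangle $\K_3$, which in turn pp-interprets every finite structure, and systems of linear equations over a finite field. For finite cores with parameters allowed, the first is the source of NP-hardness, and the two together are the obstructions to solvability by local consistency~\cite{BK14}.

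This article characterizes by identities the $\omega$-categorical structures that pp-interpret either target with parameters. Structures are at most countable throughout, and the remaining terminology is collected in Section~\ref{sect:notation}.

\subsection{The theorem for cores}
Interpretations in an $\omega$-categorical structure $\A$ are governed by its polymorphism clone $\Pol(\A)$ together with its topology.

\begin{theorem}[Bodirsky and Pinsker~\cite{BP15}]\label{thm:birk}
An $\omega$-categorical structure $\A$ pp-interprets a finite structure $\mathbb B$ with parameters if and only if some stabilizer of $\Pol(\A)$ has a continuous clone homomorphism to $\Pol(\mathbb B)$. It pp-interprets all finite structures with parameters if and only if some stabilizer has a continuous clone homomorphism to the clone $\Pro$ of projections on a two-element set.
\end{theorem}

Barto and Pinsker showed that for model-complete cores the second condition can be expressed without topology. Their result extends a theorem of Siggers~\cite{Sig10} on finite structures.

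\begin{theorem}[Barto and Pinsker~\cite{BP16,BP20}]\label{thm:BP}
Let $\A$ be an $\omega$-categorical core. If no stabilizer of $\Pol(\A)$ has a continuous clone homomorphism to $\Pro$, then $\Pol(\A)$ contains operations $s,\alpha,\beta$ with
\begin{equation}\label{eq:sig}
\alpha s(x,y,x,z,y,z)\approx \beta s(y,x,z,x,z,y).
\end{equation}
Conversely, if $\Pol(\A)$ contains such operations, then so does each of its stabilizers, and none of these has a clone homomorphism to $\Pro$.
\end{theorem}

The proof rests on a \emph{pseudoloop lemma} for graphs containing a triangle. That lemma uses the orbits of a permutation group as relations in pp-definitions, which is permissible precisely in cores.

\subsection{Later work}
The pseudoloop lemma has been extended to non-bipartite graphs~\cite{BBKMP23}, and to smooth digraphs of algebraic length~$1$ when unions of two orbits are available~\cite{BKNP25}. Identities of the same shape as~\eqref{eq:sig} are compared in~\cite{GJP19}. For infinite structures, these results again use orbits or assume a core.

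Without that assumption, it was asked in~\cite{BPP21} whether a homomorphism $\Pol(\A)\to\Pro$ always entails a continuous one. Karl and Pinsker~\cite{KP26} recently proved that all such homomorphisms are continuous when $\A$ is a reduct of a homogeneous Ramsey structure in a finite relational language. For general $\omega$-categorical structures this automatic continuity fails~\cite{BPP21}.

Less is known about linear equations. For finite idempotent algebras, their absence is characterized by fixed identities; see~\cite{KKVW15,Zhu21}. In the infinite, homomorphisms to affine clones have been studied for canonical polymorphisms, where the finite theory applies~\cite{MP}. We know of no earlier analogue of Theorem~\ref{thm:BP} for this target.

\subsection{The results}
Our first theorem dispenses with the core assumption.

\begin{theorem}\label{thm:main}
The following are equivalent for every $\omega$-categorical structure $\A$.
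\begin{itemize}
\item[(i)] No stabilizer of $\Pol(\A)$ has a continuous clone homomorphism to $\Pro$.
\item[(ii)] No stabilizer of $\Pol(\A)$ has a clone homomorphism to $\Pro$.
\item[(iii)] Every stabilizer of $\Pol(\A)$ contains operations $s,\alpha,\beta$ satisfying~\eqref{eq:sig}.
\end{itemize}
\end{theorem}

In particular, the question from~\cite{BPP21} has a positive answer for all $\omega$-categorical structures once finitely many constants may be named. Item (iii) has to mention all stabilizers. Moreover, passing to the core of $\A$, or adding all orbits to $\A$, can change the truth value of (i). Examples are given in Section~\ref{sect:disc}.

For the second theorem, fix a prime $p$. If $M$ is a nonzero vector space over $\F_p$, let $\Aff(M)$ be the clone of all linear maps $f\colon M^n\to M$ with $f(m,\dots,m)=m$ for all $m\in M$. Equivalently, it is the polymorphism clone of the structure on $M$ with the relation $x+y=z+u$ and all one-element subsets. Put
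\[
w=p^4,\qquad \Omega=\{a\in\F_p^{\,w} : a_1+\dots+a_w=1\}.
\]
An operation $t$ whose variables are indexed by $\Omega$ gives rise to the $p$-ary operations
\[
t_l(x_0,\dots,x_{p-1})=t\big((x_{a_l})_{a\in\Omega}\big)\qquad(1\le l\le w).
\]
They are obtained from $\Omega$ in the same way as the two sides of the Siggers identity are obtained from the edge relation of $\K_3$.

\begin{theorem}\label{thm:affine}
The following are equivalent for every $\omega$-categorical structure $\A$ and every prime $p$.
\begin{itemize}
\item[(i)] No stabilizer of $\Pol(\A)$ has a continuous clone homomorphism to $\Aff(M)$ for a finite nonzero $\F_p$-vector space $M$.
\item[(ii)] No stabilizer of $\Pol(\A)$ has a clone homomorphism to $\Aff(M)$ for a nonzero $\F_p$-vector space $M$.
\item[(iii)] Every stabilizer of $\Pol(\A)$ contains an operation $t$ with variables indexed by $\Omega$, a $p$-ary operation $v$, and unary operations $\alpha_1,\dots,\alpha_w$ such that
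\begin{equation}\label{eq:up}
t_l\approx\alpha_l v\qquad\text{for all } 1\le l\le w.
\end{equation}
\end{itemize}
If $\A$ is a core, then they are also equivalent to the following.
\begin{itemize}
\item[(iv)] $\Pol(\A)$ contains an operation $t$ with variables indexed by $\Omega$ and unary operations $\alpha_1,\dots,\alpha_w$ such that
\begin{equation}\label{eq:down}
\alpha_1t_1\approx\alpha_2t_2\approx\dots\approx\alpha_wt_w.
\end{equation}
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:birk}, item (i) says that $\A$ does not pp-interpret, with parameters, linear equations over any finite nonzero $\F_p$-vector space.

\subsection{Outline and proof strategy}
Without orbits, a structure is still covered by finitely many invariant sets, namely the sets of endomorphic images of single elements. Section~\ref{sect:cover} turns such covers into clone homomorphisms. We pull each member of the cover back along an operation to a subset of $\F_p^n$. If the affine hulls of these subsets never contain a line in the direction $(1,\dots,1)$, then a continuous homomorphism to an affine clone exists. The starting point is a counting argument in the spirit of Neumann's lemma on coset covers~\cite{Neu54}, and the main tool is the star composition of operations, familiar since Taylor's work~\cite{Tay77}.

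In Section~\ref{sect:loop} we verify the hypothesis on hulls for graphs with a triangle and for linear equations, obtaining two pseudoloop lemmas. The idea of taking a minimal invariant set containing a triangle, in which neighbourhoods become triangle-free, comes from~\cite{Bul05,BP16}. Section~\ref{sect:main} deduces the theorems by the free-algebra and compactness arguments of~\cite{Sig10,BP16}. The proofs do not use Theorem~\ref{thm:BP} or any theory of finite algebras. Section~\ref{sect:disc} discusses the hypotheses and what remains unproved.

\section{Definitions and Notation}\label{sect:notation}

\subsection{Clones and topology}
A \emph{function clone} $\C$ on a set $C$ is a set of operations on $C$ that includes the projections and is closed under composition. A \emph{clone homomorphism} is a map between clones preserving arities, projections and composition; it therefore preserves identities. Clones are given the topology of pointwise convergence.

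We call $\C$ \emph{oligomorphic} if its group of invertible unary operations has finitely many orbits on $C^k$ for each $k$. On a countable set, the closed oligomorphic clones are the polymorphism clones of $\omega$-categorical structures. Such a structure is a \emph{core} if on each finite set every endomorphism agrees with some automorphism.

\subsection{Invariant sets and stabilizers}
Throughout, $X$ denotes a finite power of $C$, on which $\C$ acts componentwise. A subset of $X$, or a relation on $X$, is \emph{invariant} if all operations in $\C$ preserve it. Relations pp-definable from invariant relations are invariant, and so are unions of chains of invariant sets. We write $\gen S$ for the least invariant set containing $S\subseteq X$. Thus
\[
\gen u=\{\alpha(u):\alpha\in\C\text{ unary}\}.
\]
If $\C$ is oligomorphic, then $X$ has only finitely many invariant subsets.

For $f\in\C$ put $e_f(x)=f(x,\dots,x)$. For finite $F\subseteq X$, the \emph{stabilizer} $\C_F$ consists of the $f\in\C$ such that $e_f$ fixes every element of $F$. This is the stabilizer, in the usual sense, of the finitely many elements of $C$ occurring in $F$. The empty set is allowed. Stabilizers of closed oligomorphic clones are closed and oligomorphic.

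\subsection{Minors and star products}
The variables of an operation may be indexed by any finite nonempty set. A map $\sigma\colon N\to N'$ induces, for every set $Y$, the map $\sigma^*\colon Y^{N'}\to Y^N$, $y\mapsto y\circ\sigma$. If $f$ has variable set $N$, then $f^\sigma=f\circ\sigma^*$ is a \emph{minor} of $f$. All diagonal maps $Y\to Y^N$ are denoted by $\Delta$.

If $f$ and $g$ have variable sets $N$ and $I$, their \emph{star product} has variable set $N\times I$ and is given by
\[
(f*g)\big((y_j)_{j\in N}\big)=f\big((g(y_j))_{j\in N}\big)\qquad(y_j\in C^I).
\]
This product is associative. Both $e_f*g=e_fg$ and $f*e_g$ are minors of $f*g$.

\section{The Covering Lemma}\label{sect:cover}

In this section $\C$ is an arbitrary function clone. We write $\one$ for the all-ones vector of any length. A \emph{coordinate subspace} of $\F_p^N$ is a subspace spanned by unit vectors.

\begin{definition}\label{def:hull}
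Fix a family $(s_a)_{a\in\F_p}$ of elements of $X$. For $f\in\C$ with variable set $N$, define
\[
\hat f\colon\F_p^N\to X,\qquad \hat f(x)=f\big((s_{x_j})_{j\in N}\big),
\]
and let $Q(f)$ be the image of $\hat f$. For an invariant set $V\subseteq X$, put $Z_V(f)=\hat f^{-1}(V)$, and let $H_V(f)\leq\F_p^N$ be the span of all differences of two elements of $Z_V(f)$.
\end{definition}

\begin{lemma}[The covering lemma]\label{lem:cover}
Let $S=\{s_a:a\in\F_p\}$, and let $V_1,\dots,V_r$ be invariant sets whose union contains $\gen S$. Suppose that $\one\notin H_{V_i}(f)$ for all $i$ and all $f\in\C_S$. Then some stabilizer of $\C$ has a continuous clone homomorphism to $\Aff(M)$ for a finite nonzero $\F_p$-vector space $M$.

If in addition all these spaces $H_{V_i}(f)$ are coordinate subspaces, then some stabilizer of $\C$ has a continuous clone homomorphism to $\Pro$.
\end{lemma}

\begin{proof}
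All operations in this proof belong to $\C_S$, so that $S\subseteq Q(f)$. We write $H_i$ for $H_{V_i}$ and omit the index in statements that hold for each $i$. Note that $H(f)$ depends only on $\hat f$.\medskip

\noindent\textit{Step 0}: We record three facts.
\begin{itemize}
\item[(a)] $\sigma^*H(f^\sigma)\subseteq H(f)$.
\item[(b)] $H(g)^N\subseteq H(f*g)$, where $N$ is the variable set of $f$.
\item[(c)] For every $f$ there is an $i$ with $\codim H_i(f)<r$.
\end{itemize}
Fact (a) holds because $\widehat{f^\sigma}=\hat f\circ\sigma^*$. For (b), invariance of $V$ gives $Z_V(g)^N\subseteq Z_V(f*g)$; now subtract two elements of $Z_V(g)^N$ that differ in a single block. For (c), the sets $Z_{V_i}(f)$ cover $\F_p^N$, so one of them has density at least $1/r$. It lies in a coset of $H_i(f)$, whence $p^{\codim H_i(f)}\le r$.\medskip

\noindent\textit{Step 1}: We enlarge $H(g)$ by the vectors which enter it after composing $g$ with operations from arbitrarily small stabilizers. For finite $F\supseteq Q(g)$ put
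\[
H^F(g)=\bigcup_{h\in\C_F}\Delta^{-1}H(h*g).
\]
This union is directed. Indeed, let $h,h'\in\C_F$. Then $\Delta^{-1}H(h*h'*g)$ contains $\Delta^{-1}H(h'*g)$ by (b). It contains $\Delta^{-1}H(h*g)$ by (a), because $e_{h'}$ fixes $Q(g)$, so that the minor $h*e_{h'}*g$ induces the same map as $h*g$ in Definition~\ref{def:hull}. As the ambient space is finite, $H^F(g)$ is a subspace, and a single $h\in\C_F$ attains the union for all $i$ at once.

The spaces $H_i^F(g)$ decrease as $F$ grows. Choose a finite set $F(g)\supseteq Q(g)$ from which on they are all constant, and call the eventual values $K_i(g)$. These depend only on $\hat g$, and they have the following properties.
\begin{itemize}
\item[(d)] $\Delta^{-1}H(h*g)\subseteq K(g)$ for all $h\in\C_{F(g)}$. In particular, $H(g)\subseteq K(g)$.
\item[(e)] For every finite $F$ there is $h\in\C_{F\cup Q(g)}$ with $\Delta^{-1}H_i(h*g)=K_i(g)$ for all $i$.
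\end{itemize}
By (e), the hypothesis and (c), we have $\one\notin K_i(g)$ for all $i$, and $\codim K_i(g)<r$ for some $i$. Moreover,
\begin{itemize}
\item[(f)] $\sigma^*K(f^\sigma)\subseteq K(f)$.
\end{itemize}
To see this, take $h\in\C_{F(f)}$ as in (e) for $f^\sigma$. Since $h*f^\sigma$ is a minor of $h*f$, the inclusion follows from (a) and (d).\medskip

\noindent\textit{Step 2}: We claim that
\begin{equation}\label{eq:inj}
\Delta^{-1}K(f*g)=K(g)\qquad\text{for all } f\in\C_{F(g)}.
\end{equation}
The inclusion $\supseteq$ follows from (f), because the minor $e_fg$ of $f*g$ satisfies $\widehat{e_fg}=\hat g$. For $\subseteq$, take $h\in\C_{F(g)}$ as in (e) for $f*g$, and apply (d) to $h*f\in\C_{F(g)}$.

Thus $\Delta$ induces an injection between the quotients by $K(g)$ and by $K(f*g)$, and $\codim K(f*g)\ge\codim K(g)$. Now fix $g\in\C_S$ maximizing
\[
\sum_{i=1}^r\min\big(\codim K_i(g),\,r\big),
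\]
and fix $i$ with $\codim K_i(g)<r$. From here on, $H$ and $K$ refer to this $i$, and $F=F(g)$. By maximality, $\codim K(f*g)=\codim K(g)$ for all $f\in\C_F$, so the injection is a bijection.\medskip

\noindent\textit{Step 3}: Let $I$ be the variable set of $g$, and put $U=\F_p^I$ and $M=U/K(g)$. The space $M$ is finite, and nonzero because $\one\notin K(g)$. Let $f\in\C_F$ have variable set $N$. By Step~2 we have $U^N=\Delta U+K(f*g)$, and there is a unique linear map
\[
L_f\colon U^N\to M\quad\text{with}\quad \ker L_f=K(f*g)\quad\text{and}\quad L_f(\Delta u)=u+K(g)\ \text{ for all }u\in U.
\]
It depends only on the restriction of $f$ to $Q(g)^N$. For $f,k\in\C_F$ we claim:
\begin{itemize}
\item[(g)] $L_{f^\sigma}=L_f\circ\sigma^*$.
\item[(h)] $L_{f*k}$ vanishes on $(\ker L_k)^N$.
\end{itemize}
The two sides of (g) agree on $\Delta U$, and by (f) both vanish on $K(f^\sigma*g)$. So they are equal.

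For (h), let $x_j\in\ker L_k=K(k*g)$ for $j\in N$. By (e) there is $h\in\C_{F\cup Q(k*g)}$ with $\Delta x_j\in H(h*k*g)$ for all $j$. By (b) and (d),
\[
(\Delta x_j)_{j\in N}\in H(f*h*k*g)\subseteq\ker L_{f*h*k}.
\]
Since $e_h$ fixes $Q(k*g)$, the minor $f*e_h*k$ of $f*h*k$ agrees with $f*k$ on arguments from $Q(g)$. Hence (g) gives $L_{f*k}((x_j)_j)=L_{f*h*k}((\Delta x_j)_j)=0$.\medskip

\noindent\textit{Step 4}: By (h) for $k=\id$, the map $L_f$ induces a linear map $\xi(f)\colon M^N\to M$, which belongs to $\Aff(M)$. By (g), $\xi$ commutes with minors. As $\xi(\id)=\id$, it preserves projections. It is continuous, since $\xi(f)$ is determined by the restriction of $f$ to the finite set $Q(g)^N$. It remains to treat composition.

By (h) there is a linear map $T\colon M^N\to M$ with $L_{f*k}((x_j)_j)=T((L_kx_j)_j)$. The minor $f*e_k$ of $f*k$ agrees with $f$ on $Q(g)$, so substituting $x_j=\Delta u_j$ and using (g) shows that $T=\xi(f)$. Therefore
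\begin{equation}\label{eq:star}
\xi(f*k)=\xi(f)*\xi(k).
\end{equation}
Now let $f,k_1,\dots,k_n\in\C_F$ with $f$ of arity $n$, and let $h(y_1,\dots,y_n)=f(k_1(y_1),\dots,k_n(y_n))$, where the $y_j$ are disjoint blocks of variables. Fix $j$. In both $h$ and $f*k_j$, replace all variables outside the $j$-th block by one new variable $z$. On $Q(g)$, both resulting minors agree with $f(z,\dots,z,k_j(y_j),z,\dots,z)$, so they have the same image under $\xi$. Setting $z=0$ and using~\eqref{eq:star}, we get
\[
\xi(h)(0,\dots,m_j,\dots,0)=\xi(f)\big(0,\dots,\xi(k_j)(m_j),\dots,0\big)
\]
for every tuple $m_j$ over $M$. Summing over $j$ gives
\[
\xi(h)(m_1,\dots,m_n)=\xi(f)\big(\xi(k_1)(m_1),\dots,\xi(k_n)(m_n)\big).
\]
Every composition is a minor of an operation like $h$. Hence $\xi\colon\C_F\to\Aff(M)$ is a clone homomorphism.\medskip

\noindent\textit{Step 5}: Suppose that all $H(f)$ are coordinate subspaces. Preimages of coordinate subspaces under $\Delta$ are coordinate subspaces, so by (e) all $K(f)$ are coordinate subspaces too. Say that $K(g)$ is defined by the vanishing of the coordinates in $J_0\subseteq I$, and $K(f*g)$ by the vanishing of those in $J\subseteq N\times I$, where $f\in\C_F$. By~\eqref{eq:inj}, $J$ projects onto $J_0$, and $|J|=|J_0|$ by Step~2. So $J=\{(j(l),l):l\in J_0\}$ for some map $j\colon J_0\to N$.

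Identifying $M$ with $\F_p^{J_0}$, we have $L_f(x)=(x_{j(l),l})_{l\in J_0}$. Thus every $\xi(f)$ acts on each coordinate of $M$ as a projection. Restricting attention to one fixed $l\in J_0$ yields a continuous clone homomorphism $\C_F\to\Pro$.
\end{proof}

\section{The Pseudoloop Lemmas}\label{sect:loop}

\subsection{Graphs}
Let $E$ be a symmetric relation on $X$. A \emph{triangle} is a triple of pairwise $E$-related elements, and a set is \emph{independent} if no pair of its elements, equal or not, lies in $E$. Our first statement makes no assumption on the clone.

\begin{lemma}\label{lem:indep}
Let $\C$ be a function clone and $E$ an invariant symmetric relation on $X$. Suppose that some invariant set containing a triangle is a union of finitely many independent invariant sets. Then some stabilizer of $\C$ has a continuous clone homomorphism to $\Pro$.
\end{lemma}

\begin{proof}
\textit{Step 0}: Choose an invariant set $B=V_1\cup\dots\cup V_r$ containing a triangle, with all $V_i$ independent and invariant, and with $r$ as small as possible. The elements lying on a triangle within $B$ form an invariant set. After intersecting $B$ and the $V_i$ with it, we may assume that every element of $B$ lies on a triangle within $B$. By the choice of $r$,
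\begin{equation}\label{eq:min}
\text{an invariant subset of $B$ that is disjoint from some $V_i$ contains no triangle.}
\end{equation}

For invariant $U\subseteq B$, let $\Nb(U)$ be the set of elements of $B$ adjacent to some element of $U$. Let $U^+$ be the set of elements of $B$ that form a triangle with two elements of $\Nb(U)$. Both sets are invariant, and $U\subseteq U^+$.\medskip

\noindent\textit{Step 1}: We enlarge each $V_i$ to an independent invariant set $W_i$ with $W_i^+=W_i$. Put $U_0=V_i$ and $U_{n+1}=U_n^+$. We show by induction that $\Nb(U_n)\cap V_i=\emptyset$. For $n=0$ this is the independence of $V_i$.

If it holds for $n$, then $\Nb(U_n)$ contains no triangle by~\eqref{eq:min}, and so $U_{n+1}\cap\Nb(U_n)=\emptyset$. In other words, there is no edge between $U_{n+1}$ and $U_n$. As $V_i\subseteq U_n$, this completes the induction. As $U_n\subseteq U_{n+1}$, it also shows that each $U_n$ is independent. We take $W_i=\bigcup_nU_n$.\medskip

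\noindent\textit{Step 2}: Fix a triangle $(s_0,s_1,s_2)$ in $B$, and write $\hat f(x)=f((s_{x_j})_j)$ for all $x\in\{0,1,2\}^N$. Let $W$ be one of the $W_i$. We claim that if $\hat f(x),\hat f(y)\in W$, and $z$ agrees with $x$ at every coordinate where $x$ and $y$ agree, then $\hat f(z)\in W$.

For each $j$ we can name the two elements of $\{0,1,2\}\setminus\{z_j\}$ as $b_j,c_j$ in such a way that $b_j\ne x_j$ and $c_j\ne y_j$. Indeed, both namings fail only if $x_j=y_j\neq z_j$. Since $E$ is invariant, $\hat f(b)$ is adjacent to $\hat f(x)$, $\hat f(c)$ is adjacent to $\hat f(y)$, and $(\hat f(z),\hat f(b),\hat f(c))$ is a triangle. Hence $\hat f(z)\in W^+=W$.\medskip

\noindent\textit{Step 3}: We apply Lemma~\ref{lem:cover} with $p=2$, the family $(s_0,s_1)$, and the sets $W_1,\dots,W_r$. By Step~2, the set $Z_W(f)\subseteq\F_2^N$ is closed under changing any coordinate on which it is not constant. So $H_W(f)$ is the coordinate subspace spanned by these coordinates.

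If $\one\in H_W(f)$, then $Z_W(f)=\F_2^N$. For $f\in\C_{\{s_0,s_1\}}$ this would put the adjacent elements $s_0$ and $s_1$ into $W$, which is impossible. The second part of Lemma~\ref{lem:cover} gives the homomorphism.
\end{proof}

\begin{lemma}[The pseudoloop lemma for graphs]\label{lem:loop}
Let $\C$ be an oligomorphic function clone and $E$ an invariant symmetric relation on $X$ containing a triangle. Then some stabilizer of $\C$ has a continuous clone homomorphism to $\Pro$, or $(u,\alpha(u))\in E$ for some $u\in X$ and some unary $\alpha\in\C$.
\end{lemma}

\begin{proof}
Suppose that there is no such edge. Let $B$ be a minimal invariant set containing a triangle. Then each element of $B$ lies on a triangle within $B$. We compute $\Nb$ inside $B$ as before.

Let $u\in B$. By assumption $u\notin\Nb(\gen u)$, so $\Nb(\gen u)$ is a proper invariant subset of $B$ and contains no triangle. If $x,y\in\gen u$ were adjacent, then a triangle through $x$ would lie entirely in $\Nb(\gen u)$. Hence $\gen u$ is independent. There are only finitely many sets $\gen u$, and they cover $B$, so Lemma~\ref{lem:indep} applies.
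\end{proof}

\subsection{Linear equations}
Recall that $w=p^4$ and that $\Omega$ is the solution set of $a_1+\dots+a_w=1$ over $\F_p$.

\begin{lemma}[The pseudoloop lemma for linear equations]\label{lem:linloop}
Let $\C$ be an oligomorphic function clone, and let $\pi$ be a permutation of $X$ with $\pi^p=\id$ that commutes with all operations in $\C$. Let $Y\subseteq X$ be a nonempty invariant set closed under $\pi$, and let $R\subseteq X^w$ be an invariant relation with
\[
(\pi^{a_1}y,\dots,\pi^{a_w}y)\in R\qquad\text{for all } y\in Y\text{ and }a\in\Omega.
\]
Then some stabilizer of $\C$ has a continuous clone homomorphism to $\Aff(M)$ for a finite nonzero $\F_p$-vector space $M$, or $R\cap\gen v^w\ne\emptyset$ for some $v\in Y$.
\end{lemma}

\begin{proof}
\textit{Step 0}: Let $B\subseteq Y$ be minimal among the nonempty invariant sets closed under $\pi$. For every $y\in B$, the set $\gen{y,\pi y,\dots,\pi^{p-1}y}$ is closed under $\pi$ and therefore equals $B$. Fix $b\in B$ and use the family $s_a=\pi^ab$ in Definition~\ref{def:hull}. For all $f\in\C$ we then have
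\[
\hat f(x+\one)=\pi\hat f(x),\qquad\text{and}\qquad
\big(\hat f(x^1),\dots,\hat f(x^w)\big)\in R\ \text{ whenever }\ x^1+\dots+x^w=\one.
\]
The finitely many sets $\gen v$ with $v\in B$ cover $B$. Assume that no homomorphism as in the statement exists. By Lemma~\ref{lem:cover}, one of these sets $V=\gen v$ satisfies $\one\in H_V(f)$ for some $f\in\C$. We write $Z(f)$ for $Z_V(f)$.

Thus $\one$ is a linear combination of differences of elements of $Z(f)$. Our task is to bound the length of such a combination in terms of $p$ alone, changing $f$ if necessary. Let $D_j(f)$ be the set of all vectors
\[
\sum_{c\in\F_p\setminus\{0\}}\ \sum_{l=1}^{j}c\,d_{c,l}\qquad\text{with all }d_{c,l}\in Z(f)-Z(f).
\]
Call $j\geq 1$ \emph{sufficient} if $\one\in D_j(f)$ for some $f\in\C$. Some $j$ is sufficient. Since zero differences may be added, every number larger than a sufficient one is sufficient.\medskip

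\noindent\textit{Step 1}: Put
\[
B_j=\{\hat f(z+d): f\in\C,\ z\in Z(f),\ d\in D_j(f)\}\subseteq B.
\]
This set is invariant. Indeed, suppose that an $n$-ary $h\in\C$ is applied to elements of $B_j$ represented by means of $f_1,\dots,f_n$. Let $f$ be the composition of $h$ with $f_1,\dots,f_n$ on disjoint blocks of variables. Then $Z(f_1)\times\dots\times Z(f_n)\subseteq Z(f)$, so concatenating the $n$ representations term by term represents the result.

If $B_j=B$, then $j+1$ is sufficient. For in that case $\pi v=\hat f(z+d)$ with $z\in Z(f)$ and $d\in D_j(f)$. The vector $z'=z+d-\one$ satisfies $\hat f(z')=v$, so $z'\in Z(f)$, and $\one=(z-z')+d\in D_{j+1}(f)$.\medskip

\noindent\textit{Step 2}: We claim that if $pk$ is sufficient, then so is $(p-1)k+1$. For a suitable $f$, write
\[
\one=\sum_{c\ne0}\ \sum_{a\in\F_p}\ \sum_{l=1}^k c\,d_{c,a,l}\qquad\text{with all } d_{c,a,l}\in Z(f)-Z(f).
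\]
Pick $z\in Z(f)$ and put $x=z+\sum_{c,a,l}ca\,d_{c,a,l}$. For every $m\in\F_p$,
\[
x+m\one=z+\sum_{c,a,l}c(a+m)\,d_{c,a,l}.
\]
The terms with $a=-m$ vanish, and each nonzero element of $\F_p$ occurs as the coefficient $c(a+m)$ exactly $(p-1)k$ times. Hence $\pi^m\hat f(x)=\hat f(x+m\one)\in B_{(p-1)k}$ for all $m$. These $p$ elements generate $B$ by Step~0, so $B_{(p-1)k}=B$. The claim follows from Step~1.\medskip

\noindent\textit{Step 3}: Let $j$ be the least sufficient number. Suppose that $j>p^2-p+1$, and put $k=\lceil j/p\rceil\ge p$. By Step~2, $(p-1)k+1$ is sufficient. If $k=p$, this number equals $p^2-p+1<j$. If $k>p$, it is at most $p(k-1)<j$. Both cases contradict the choice of $j$, so $j\le p^2-p+1$.

Take $f$ with $\one\in D_j(f)$. Each term $c(z-z')=cz+(p-c)z'$ is a sum of $p$ elements of $Z(f)$. So $\one$ is a sum of $p(p-1)j\le p^4$ elements of $Z(f)$. Adding $p$ equal summands does not change a sum, so we can write $\one=x^1+\dots+x^w$ with all $x^l\in Z(f)$. Then $(\hat f(x^1),\dots,\hat f(x^w))\in R\cap V^w$.
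\end{proof}

\section{Proof of the main results}\label{sect:main}

The pseudoloop lemmas yield the required identities on finite sets. The following variant of the compactness argument in~\cite{BP16} makes them global.

\begin{lemma}\label{lem:compact}
Let $\C$ be a closed oligomorphic function clone on a countable set $C$, and consider one of the systems~\eqref{eq:sig}, \eqref{eq:up}, \eqref{eq:down}. If for every finite nonempty $\Phi\subseteq C$ there are operations in $\C$ satisfying the system for all arguments from $\Phi$, then there are operations in $\C$ satisfying it everywhere.
\end{lemma}

\begin{proof}
Let $G$ be the group of invertible unary operations in $\C$. Consider a sequence $(f_1^n,\dots,f_m^n)_{n}$ of tuples of operations in $\C$ of fixed arities. Their values on a given finite set form a tuple in one of finitely many $G$-orbits. A diagonal argument therefore provides a subsequence and elements $\gamma_n\in G$ such that each $\gamma_nf_j^n$ converges along this subsequence. The limits belong to $\C$.

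Take solutions of the system on an increasing sequence of finite sets exhausting $C$. Call $s$ the \emph{inner} operation of~\eqref{eq:sig}, $v$ that of~\eqref{eq:up}, and $t$ that of~\eqref{eq:down}. First apply the observation to the inner operations alone. We compose them with $\gamma_n$ on the left and the unary operations with $\gamma_n^{-1}$ on the right, which preserves the local identities. Next apply the observation to the tuples of all remaining operations. This composes both sides of each identity with the same element of $G$. Now all operations converge, and since composition is continuous, the limits satisfy the system everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A clone homomorphism to $\Pro$ sends all unary operations to the identity, and no projection satisfies $s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y)$. Thus (iii) implies (ii). Clearly (ii) implies (i).

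Assume (i), and let $\C$ be a stabilizer of $\Pol(\A)$. Stabilizers of $\C$ are stabilizers of $\Pol(\A)$, so none of them maps continuously to $\Pro$. Let $\Phi\subseteq A$ be finite and nonempty, let $X=A^{\Phi^3}$, and let $x,y,z\in X$ be the three projections. Let $E$ be the invariant relation generated by the six pairs
\[
(x,y),\ (y,x),\ (x,z),\ (z,x),\ (y,z),\ (z,y).
\]
It is symmetric and contains the triangle $(x,y,z)$. Lemma~\ref{lem:loop} provides an edge $(u,\alpha(u))$. So there is a $6$-ary $s\in\C$ with $u=s(x,y,x,z,y,z)$ and $\alpha(u)=s(y,x,z,x,z,y)$. This means that $s$, $\alpha$ and $\beta=\id$ satisfy~\eqref{eq:sig} on $\Phi$. Lemma~\ref{lem:compact} gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
We first observe that no $t\in\Aff(M)$ satisfies $t_1\approx\dots\approx t_w$. Otherwise, take $0\neq m\in M$. By linearity,
\[
0=w\cdot t_1\big(0,m,\dots,(p-1)m\big)=\sum_{l=1}^wt\big((a_lm)_{a\in\Omega}\big)=t(m,\dots,m)=m,
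\]
a contradiction. The only unary operation in $\Aff(M)$ is the identity. Hence a clone in which~\eqref{eq:up} or~\eqref{eq:down} is satisfied has no homomorphism to $\Aff(M)$. In particular (iii) implies (ii), and clearly (ii) implies (i).

Assume (i), let $\C$ be a stabilizer of $\Pol(\A)$, and let $\Phi\subseteq A$ be finite and nonempty. Let $X=A^{\Phi^p}$, and let $y_0,\dots,y_{p-1}\in X$ be the projections, indexed by $\F_p$. A cyclic shift of the coordinates of $\Phi^p$ induces a permutation $\pi$ of $X$ with $\pi^p=\id$ and $\pi y_a=y_{a+1}$, and $\pi$ commutes with all operations in $\C$. Put $Y=\gen{y_0,\dots,y_{p-1}}$, and let $R$ be the invariant relation generated by the tuples $(y_{a_1},\dots,y_{a_w})$ with $a\in\Omega$.

Let $y=f(y_0,\dots,y_{p-1})\in Y$ and $a\in\Omega$. Since $p$ divides $w$, we have $a+c\one\in\Omega$ for all $c\in\F_p$. Applying $f$ to the $p$ corresponding generators of $R$ gives $(\pi^{a_1}y,\dots,\pi^{a_w}y)\in R$. So Lemma~\ref{lem:linloop} applies, and by (i) it yields a tuple in $R\cap\gen u^w$ with $u\in Y$.

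This tuple consists of the restrictions of $t_1,\dots,t_w$ to $\Phi^p$ for some $t\in\C$, and $u$ is the restriction of a $p$-ary $v\in\C$. Hence~\eqref{eq:up} holds on $\Phi$ for suitable unary $\alpha_l\in\C$. Lemma~\ref{lem:compact} gives (iii).

Finally, let $\A$ be a core. Assume that $t,v,\alpha_1,\dots,\alpha_w\in\Pol(\A)$ satisfy~\eqref{eq:up}. For finite $\Phi$, each $\alpha_l$ agrees on $v(\Phi^p)$ with an automorphism $\gamma_l$, and then all $\gamma_l^{-1}t_l$ agree on $\Phi^p$. By Lemma~\ref{lem:compact}, (iii) implies (iv).

Conversely, assume (iv) and let $F\subseteq A$ be finite. We move the identities into $\Pol(\A)_F$ as in~\cite{BP16}. By~\eqref{eq:down}, the endomorphism $\alpha_le_t$ does not depend on $l$. Choose automorphisms $\epsilon$ and $\theta$ that agree on $F$ with $e_t$ and $\alpha_1e_t$, respectively. The operations $\epsilon^{-1}t$ and $\theta^{-1}\alpha_l\epsilon$ lie in $\Pol(\A)_F$ and satisfy~\eqref{eq:down}. By the first paragraph, (ii) follows.
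\end{proof}

\section{Discussion}\label{sect:disc}

Applying Lemma~\ref{lem:loop} to the polymorphism clone of a graph, and then Theorem~\ref{thm:birk}, gives a dichotomy that refers to the graph alone.

\begin{corollary}
An $\omega$-categorical undirected graph containing a triangle pp-interprets all finite structures with parameters, or it has an endomorphism that maps some vertex to one of its neighbours.
\end{corollary}

The pseudoloop lemma of~\cite{BP16} follows from Lemma~\ref{lem:loop} in the same way, by adding the orbits of a given group to the graph. All unary polymorphisms then preserve these orbits.

\subsection{The hypotheses}
In Theorem~\ref{thm:main}(iii) it is not enough to look at $\Pol(\A)$. The disjoint union of $\K_3$ and a loop has constant polymorphisms, which satisfy~\eqref{eq:sig}, yet it pp-defines the triangle with one parameter.

The two obvious ways of producing a core do not preserve condition (i). First, let $\A$ be the countable atomless Boolean algebra, presented by the graphs of its operations. The core of any expansion of $\A$ by finitely many constants is a finite Boolean algebra, which pp-interprets all finite structures with parameters. But $\A$ does not, because even its expansion by $\ne$ is a core with a pseudo-Siggers polymorphism~\cite{BKOPP19}.

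Second, let $\A$ have domain $\mathbb Q\cup\{\infty\}$ and one ternary relation, consisting of the betweenness relation of $\mathbb Q$ and all triples containing $\infty$. The operation with $f(x,x)=x$ and $f(x,y)=\infty$ for $x\neq y$ is a commutative polymorphism lying in every stabilizer, so (i) holds. After adding the orbit $\mathbb Q$, one can define the betweenness relation, which pp-interprets all finite structures~\cite{BP15}.

The assumption of $\omega$-categoricity cannot be dropped from Theorem~\ref{thm:main}. By Kazda's theorem~\cite{Kaz19}, there is an idempotent variety in a finite signature with a Taylor term and no Siggers term. In its free algebra on three generators, the six pairs of distinct generators generate a loopless graph. With all one-element subsets added, this graph satisfies (ii) but not (iii).

\subsection{What remains}
Let $M$ be a nonzero abelian group that is not a rational vector space. Then for some prime $p$, one of $\{m\in M:pm=0\}$ and $M/pM$ is nonzero, and the idempotent additive operations of $M$ act on both. So by Theorem~\ref{thm:affine}, a homomorphism from a stabilizer to the clone of these operations also entails a continuous homomorphism from some stabilizer to a finite affine clone. We have not settled the case of rational vector spaces.

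We have not optimized the number $w=p^4$. For finite idempotent algebras, weak near-unanimity operations of every arity $n\geq3$ exist unless there is a trivial or $p$-affine subquotient with $p$ dividing $n$~\cite{Zhu21}. This suggests the following sharper form of Theorem~\ref{thm:affine}, which we could not prove.

\begin{conjecture}
Let $\A$ be an $\omega$-categorical core and $n\ge3$. Suppose that the conditions of Theorem~\ref{thm:affine} hold for every prime dividing $n$. Then $\Pol(\A)$ contains an $n$-ary $f$ and unary $\alpha_1,\dots,\alpha_n$ with
\[
\alpha_1f(y,x,\dots,x)\approx\alpha_2f(x,y,x,\dots,x)\approx\dots\approx\alpha_nf(x,\dots,x,y).
\]
\end{conjecture}

Some hypothesis beyond~\eqref{eq:sig} is needed here, since there are $\omega$-categorical cores with a pseudo-Siggers polymorphism and no such operation of any arity~\cite{BBKMP23}. Our proof of Lemma~\ref{lem:linloop} depends on the permutation $\pi$, which places a copy of $\F_p$ through every point. The relation behind the identities in the conjecture has no such symmetry.

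\begin{thebibliography}{BBKMP23}

\bibitem[BBKMP23]{BBKMP23} L.~Barto, B.~Bodor, M.~Kozik, A.~Mottet, and M.~Pinsker. Symmetries of graphs and structures that fail to interpret a finite thing. In \emph{Proceedings of LICS}, 2023. arXiv:2302.12112.

\bibitem[BKOPP19]{BKOPP19} L.~Barto, M.~Kompatscher, M.~Ol\v{s}\'ak, T.~Van Pham, and M.~Pinsker. Equations in oligomorphic clones and the constraint satisfaction problem for $\omega$-categorical structures. \emph{J. Math. Log.}, 19(2), 2019.

\bibitem[BK14]{BK14} L.~Barto and M.~Kozik. Constraint satisfaction problems solvable by local consistency methods. \emph{J. ACM}, 61(1), 2014.

\bibitem[BP16]{BP16} L.~Barto and M.~Pinsker. The algebraic dichotomy conjecture for infinite domain constraint satisfaction problems. In \emph{Proceedings of LICS}, 2016.

\bibitem[BP20]{BP20} L.~Barto and M.~Pinsker. Topology is irrelevant (in a dichotomy conjecture for infinite domain constraint satisfaction problems). \emph{SIAM J. Comput.}, 49(2):365--393, 2020.

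\bibitem[BP15]{BP15} M.~Bodirsky and M.~Pinsker. Topological Birkhoff. \emph{Trans. Amer. Math. Soc.}, 367:2527--2549, 2015.

\bibitem[BPP21]{BPP21} M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz. Projective clone homomorphisms. \emph{J. Symb. Log.}, 86(1):148--161, 2021.

\bibitem[BKNP25]{BKNP25} J.~Brunar, M.~Kozik, T.~Nagy, and M.~Pinsker. The sorrows of a smooth digraph: the first hardness criterion for infinite directed graph-colouring problems. In \emph{Proceedings of LICS}, 2025. arXiv:2501.17060.

\bibitem[Bul05]{Bul05} A.~Bulatov. $H$-coloring dichotomy revisited. \emph{Theoret. Comput. Sci.}, 349(1):31--39, 2005.

\bibitem[GJP19]{GJP19} P.~Gillibert, J.~Jonu\v{s}as, and M.~Pinsker. Pseudo-loop conditions. \emph{Bull. Lond. Math. Soc.}, 51(5):917--936, 2019.

\bibitem[KP26]{KP26} L.~Karl and M.~Pinsker. Automatic continuity for projective clone homomorphisms. arXiv:2611.14490, 2026.

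\bibitem[Kaz19]{Kaz19} A.~Kazda. Taylor term does not imply any nontrivial linear one-equality Maltsev condition. \emph{Algebra Universalis}, 80, 2019.

\bibitem[KKVW15]{KKVW15} M.~Kozik, A.~Krokhin, M.~Valeriote, and R.~Willard. Characterizations of several Maltsev conditions. \emph{Algebra Universalis}, 73:205--224, 2015.

\bibitem[MP20]{MP} A.~Mottet and M.~Pinsker. Smooth approximations and CSPs over finitely bounded homogeneous structures. arXiv:2011.03978, 2020.

\bibitem[Neu54]{Neu54} B.~H. Neumann. Groups covered by permutable subsets. \emph{J. London Math. Soc.}, 29:236--248, 1954.

\bibitem[Sig10]{Sig10} M.~Siggers. A strong Mal'cev condition for locally finite varieties omitting the unary type. \emph{Algebra Universalis}, 64:15--20, 2010.

\bibitem[Tay77]{Tay77} W.~Taylor. Varieties obeying homotopy laws. \emph{Canad. J. Math.}, 29:498--527, 1977.

\bibitem[Zhu21]{Zhu21} D.~Zhuk. Strong subalgebras and the constraint satisfaction problem. \emph{J. Mult.-Valued Logic Soft Comput.}, 36:455--504, 2021.

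\end{thebibliography}

\end{document}
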